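\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\Lg}{L^{\rm gh}}

\begin{document}
\title{Loop Variables at All Levels: Q-rules, the String Spectrum\\
and a Gauge Invariant Action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The loop variable approach gives gauge invariant and generally covariant
equations for massive higher spin fields. The Q-rules that truncate them to the
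fields of the string were known up to level 5, and the spectrum had been
compared with that of the string up to level 3. We give Q-rules in closed form
at every level and solve the free equations. They miss string states, beginning
at level 4 for open strings and at the first massive level for closed strings.
We then modify the trace terms. For open strings the fields and the form of the
gauge transformation are unchanged. The new equations come from a two derivative
action and have exactly the light cone spectrum, at every massive level and in
every dimension $D\ge4$. The action has a gauge invariant extension to an
arbitrary background metric. For $D=26$ we map the solutions onto the physical
states of the old covariant formalism.
\end{abstract}

\tableofcontents

\section{Introduction}

In the loop variable (LV) approach \cite{LV,Rev} the equations of motion of
string modes are derived from the exact renormalization group (ERG) of the world
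sheet theory. The main result of Sathiapalan's review \cite{Rev} is a set of
gauge invariant and generally covariant equations for the massive modes in an
arbitrary background. The fields are moments of a generalized momentum $k(t)$ in
$D+1$ dimensions, and a gauge transformation rescales $k(t)$. The zero mode of
the extra component $q(t)$ supplies the mass.

Two steps are needed before these can be called equations for the string. First,
there are too many fields. Those containing the mode $q_1$ have to be expressed
through the others without spoiling gauge invariance. These relations are the
``Q-rules''. In \cite{Rev} they are found up to level 5 by solving
overdetermined linear systems, and their existence in general is left open.
Second, the solutions have to be the states of the string. This was checked at
levels 2 and 3 of the open string \cite{OC,Rev}, and was expected to hold for
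higher levels and for closed strings.

We settle both questions for all massive levels.
\begin{enumerate}
\item Q-rules exist at every level. They state that the image of one derivation
vanishes, and they are automatically consistent with dimensional reduction
(Result 1).
\item The free equations of \cite{Rev} do not have the string spectrum. No
choice of Q-rules gives the scalar at level 4 (Result 2). With our Q-rules,
states are missing at every level $N\ge4$.
\item A derivative free change in the trace terms repairs this, leaving levels 2
and 3 as they were. The new equation contains only the fields kept by the
Q-rules. It has a two derivative action and exactly the light cone spectrum
(Result 3).
\item The action can be made generally covariant while keeping gauge invariance,
and it extends to closed strings. For $D=26$ its solutions modulo gauge
transformations are the physical string states (Results 4--6).
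\end{enumerate}

Several ingredients are known. Gauge invariant free actions for the critical
string go back to \cite{SZ1,BP}. Siegel and Zwiebach also showed how to pass
from light cone representations to gauge invariant actions \cite{SZ2}, so the
mere existence of some action with this spectrum is not new. The ghost $sl(2)$
and the form of our kinetic operator are theirs; see also \cite{Asano}. We use
them for the tensionless string \cite{OSB,ST}, which is consistent in any
dimension but has too many states after reduction. Its BRST operator commutes
with an $sp(\infty)$ algebra \cite{Bonelli}. This algebra was recently used to
isolate the massless symmetric and antisymmetric sectors \cite{BRS}. We use a
Virasoro subalgebra of it to isolate a complete massive level of the string.
Massive string states are described by transverse oscillators in \cite{MV,MS}. A
missing level 4 scalar was noticed in a different, sigma model, calculation in
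\cite{Sigma}.

To our knowledge the general Q-rules, the spectrum of the LV equations and the
corrected LV equation are new. The link between them is also new: a field obeys
the Q-rules exactly when it is the ghost free part of a Virasoro primary that is
an $sl(2)$ singlet.

All statements about spectra concern the free theory in flat space. We do not
derive the new trace terms from the ERG, and we do not compute amplitudes from
the interacting equations.

The paper is arranged as follows. Section 2 simplifies the free equation.
Section 3 gives the Q-rules and Section 4 finds the spectrum. Section 5 gives
the modified equation and its action. Sections 6 and 7 treat curved space time
and closed strings. Section 8 makes contact with the old covariant formalism and
Section 9 lists open questions. Two appendices contain the representation
theory.

\section{Free Equations for the Open String}

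\subsection{The loop variable equation}

Let $M=(\mu,\theta)$, with $\mu=0,\dots,D-1$ and a mostly plus metric. As in
\cite{Rev}, $\circ$ and $\cdot$ are the scalar products in $D+1$ and $D$
dimensions. We write
\be
k^M(t)=\sum_{n\ge0}k^M_nt^{-n},\qquad k_n^\theta=q_n,\qquad k_0^\mu=p^\mu,\qquad
\bar q_n=q_n/q_0,\qquad \Delta=k_0\circ k_0=p^2+q_0^2 .
\ee
Throughout, $D\ge4$, the level is $N\ge2$, and $q_0\neq0$ is a fixed real
number. Sums run over positive integers unless indicated.

A field configuration of momentum $p$ is a linear functional
$f\mapsto\lan f\ran$ on the polynomials of level $N$ in $k_1,k_2,\dots$. For
example $\lan k_{1\mu}k_{1\nu}\ran=S_{11\mu\nu}$. A gauge parameter is a
functional on the level $N$ polynomials that are linear in further variables
$\lambda_n$. The gauge transformation is $\delta\lan f\ran=\lan\delta f\ran$,
where
\be\label{gt}
\delta k(t)=\hat\lambda(t)k(t),\qquad \hat\lambda(t)=\sum_n\lambda_nt^{-n}.
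\ee
Thus $\delta=\sum_n\lambda_nX_n$, with
$X_n=\sum_{m\ge n}k^M_{m-n}\,\p/\p k^M_m$.

On the loop variable $e^{i\sum_{n\ge0} k_n\circ Y_n}$ the derivative
$\p/\p x_n$ of \cite{Rev} acts as $X_n$. The free equations of Section 3.2 of
\cite{Rev}, one for each vertex operator, are therefore $\lan Ef\ran=0$ for all
$f$ of level $N$, where
\be\label{E}
E=\Delta-\sum_nk_0\circ k_n\,X_n+\hf\sum_{n,m}k_n\circ k_m\,(X_nX_m+X_{n+m}).
\ee

\subsection{A change of variables}

Put $u(t)=1/\bar q(t)=\sum_{n\ge0}u_nt^{-n}$ and define
\be\label{a}
a(t)=\big(k(t)-k_0\big)u(t),\qquad \eps(t)=\hat\lambda(t)u(t).
\ee
The first modes are $a_1=k_1$ and $a_2=k_2-\bar q_1k_1$. Since
$u=1-a^\theta/q_0$, the inverse is also polynomial. Neither direction involves
$p$, so this is a field redefinition without derivatives. The product
$k(t)u(t)$ is gauge invariant and $\delta u=-\eps$. Hence
\be\label{da}
\delta a_n=\eps_nk_0 .
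\ee
The equation simplifies as well:
\be\label{Lab}
E=\Delta-\sum_nk_0\circ a_n\,\p_n+\hf\sum_{n,m}a_n\circ a_m\,\p_n\p_m,
\qquad \p_n=k_0^M\frac{\p}{\p a_n^M}.
\ee

{\bf Proof:} Let $\beta(t)=\sum_n\beta_nt^{-n}$ and substitute
$k\to k/(1+\beta)$ in $f$. The result is $e^{\sum z_nX_n}f$, where
$\sum z_nt^{-n}=-\beta+\hf\beta^2+\dots$. Its first and second derivatives at
$\beta=0$ are $-X_nf$ and $(X_nX_m+X_{n+m})f$.

The same substitution gives $a\to a-k_0u\beta$, which is exactly linear in
$\beta$. So the two derivatives also equal $-\sum_ru_{r-n}\p_rf$ and
$\sum_{r,s}u_{r-n}u_{s-m}\p_r\p_sf$. Insert these in \eqref{E} and use
$\sum_{n\ge1}k_nu_{r-n}=a_r$. $\square$

The operator \eqref{Lab} is Labastida's operator for massless tensors of mixed
symmetry \cite{Lab}.

\subsection{Gauge invariant variables}

Let $v_n=a_n^\theta/q_0$ and $w_n=a_n-k_0v_n$. Then $w_n^\theta=0$, and
\be\label{w}
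w^\mu(t)=\frac{q_0\,k^\mu(t)}{q(t)}-p^\mu,\qquad \delta w_n=0,\qquad
\delta v_n=\eps_n .
\ee
In the coordinates $(w^\mu_n,v_n)$ we have $\p_n=\p/\p v_n$. The gauge
invariant polynomials are thus the polynomials $g(w)$. A functional that
vanishes on them factors through $\delta$, and so has the form of a gauge
variation. The physical content of a solution is carried by the $\lan g(w)\ran$.

\section{Dimensional Reduction}

\subsection{The pattern at low levels}

Among the Q-rules of \cite{Rev} at levels 2, 3 and 4 is the vanishing of the
moments of
\[
k_2-\bar q_1k_1,\qquad 2k_3-\bar q_1k_2-\bar q_2k_1,\qquad
3k_4-\bar q_1k_3-\bar q_2k_2-\bar q_3k_1 .
\]
This suggests a derivation $\cD$, with $\cD k_0=0$ and, for $n\ge1$,
\be\label{D}
\cD k^M_n=nk^M_{n+1}-\sum_{m=1}^n\bar q_mk^M_{n+1-m},\qquad
\cD\lambda_n=n\lambda_{n+1}-\sum_{m=1}^n\bar q_m\lambda_{n+1-m}.
\ee

\subsection{Q-rules for all levels}

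{\bf Result 1:} {\em Impose on the fields and gauge parameters of level $N$ the
relations
\be\label{Q}
\lan\cD f\ran=0\qquad\text{for all $f$ of level $N-1$}.
\ee
They express every moment containing $q_1$ uniquely through moments without
$q_1$, and leave the latter unconstrained. They are consistent with gauge
transformations. Each rule remains true when a free index is set equal to
$\theta$.}

\medskip
{\bf Proof:} For a monomial $f$ let $c(f)$ be the number of its factors,
counting each $q_n$ with $n\ge2$ twice. Since $N\ge2$ we have $c(f)>0$. By
\eqref{D},
\[
\cD f=-c(f)\,\bar q_1f+\cD'f,
\]
where no term of $\cD'f$ has more factors of $q_1$ than $f$ has. Hence
\be\label{rec}
\lan q_1f\ran=\frac{q_0}{c(f)}\lan\cD'f\ran
\ee
lowers the number of $q_1$'s, and finitely many steps remove them all.

Now let $f\ne0$ be any polynomial of level $N-1$. Its terms of highest degree in
$q_1$ give terms of $\cD f$ with one more $q_1$, and these cannot cancel. So the
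image of $\cD$ contains no nonzero polynomial that is free of $q_1$. This proves
uniqueness and the absence of further constraints.

Next put $s=1/t$ and let a prime denote $\p/\p s$. For each of
$g=k-k_0$, $\hat\lambda$ and $\bar q-1$, equation \eqref{D} reads
$\cD g=g'-\bar qg/s$. Therefore
\[
\cD\frac g{\bar q}=\Big(\frac g{\bar q}\Big)'-\frac gs
+\frac{g(\bar q-1)}{\bar qs}=\Big(\frac g{\bar q}\Big)'-\frac1s\,\frac g{\bar q},
\]
which means
\be\label{Da}
\cD a_n=na_{n+1},\qquad \cD\eps_n=n\eps_{n+1}.
\ee
With \eqref{da} this gives $\delta\cD=\cD\delta$. The gauge variation of a rule
for the fields is thus a rule for the parameters.

Finally, the two sides of any rule obtained from \eqref{rec} differ by $\cD$ of
a polynomial with the same free indices. Formula \eqref{D} is the same for all
values of $M$, so this is still true when an index equals $\theta$. $\square$

\subsection{Examples: levels 4 and 5}

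Set $q_0=1$ and omit the brackets. The recursion \eqref{rec} gives
\begin{align*}
q_1k_{2\mu}k_{1\nu}&=k_{3\mu}k_{1\nu}+\hf k_{2\mu}k_{2\nu}-\hf q_2k_{1\mu}k_{1\nu},
&q_1q_2k_{1\mu}&=\tfrac13q_2k_{2\mu}+\tfrac23q_3k_{1\mu},\\
q_1^2k_{1\mu}k_{1\nu}&=\tfrac13(k_{3\mu}k_{1\nu}+k_{1\mu}k_{3\nu}+k_{2\mu}k_{2\nu}),
&q_1^2k_{2\mu}&=3k_{4\mu}-\tfrac23q_2k_{2\mu}-\tfrac43q_3k_{1\mu},\\
q_1^3k_{1\mu}&=k_{4\mu},&q_1q_3&=\tfrac32q_4-\hf q_2^2 .
\end{align*}
These are the final level 4 coefficients of Section 4.2 of \cite{Rev}. At level
5 we get, for example,
\[
q_1k_{2\mu}k_{2\nu}=k_{3\mu}k_{2\nu}+k_{2\mu}k_{3\nu}
-\hf q_2(k_{1\mu}k_{2\nu}+k_{2\mu}k_{1\nu}).
\]
This differs from the rule in Appendix C of \cite{Rev}. The uniqueness reported
there can therefore hold only within the family considered there.

\section{Comparison with the String Spectrum}

\subsection{Oscillator notation}

Let $F$ be the Fock space of oscillators with
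$[\al^M_m,\al^{M'}_n]=m\delta_{m+n,0}\eta^{MM'}$ and {\em no zero mode}:
$\al_0=0$. Put
\be
\ell_n=k_0\circ\al_n,\qquad
L_n=\hf\sum_{m\in\mathbb Z}:\al_{n-m}\circ\al_m: .
\ee
The $L_n$ do not contain $p$. They act algebraically on space time fields.
Define states $\phi$ of level $N$ and $\Lambda_n$ of level $N-n$ by
\be
\lan f(a)\ran=\lan0|f(\al)|\phi\ran,\qquad
\lan\eps_nf(a)\ran=n\lan0|f(\al)|\Lambda_n\ran .
\ee
We have $\lan0|fL_1=\lan0|\cD f$ and $\lan0|f\ell_{-n}=n\lan0|\p_nf$. The Q-rules
and the gauge transformation become
\be\label{Qosc}
L_1\phi=0,\qquad \Lambda_n=\frac{(-L_1)^{n-1}}{n!}\Lambda_1,\qquad
\delta\phi=\sum_n\ell_{-n}\Lambda_n .
\ee
The free equation \eqref{Lab} becomes
\be\label{eom}
\Big[\Delta-\sum_n\frac1n\ell_{-n}\ell_n
+\frac12\sum_{n,m}\frac1{nm}\ell_{-n}\ell_{-m}\tau_{nm}\Big]\phi=0,
\ee
with $\tau_{nm}=\al_n\circ\al_m$. The gauge invariant moments define a state
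$\chi$ of the $D$ dimensional oscillators:
\be\label{chi}
\lan0|g(\al)|\chi\ran=\lan g(w)\ran .
\ee
When $\Delta=0$, let $F^\perp$ be the positive definite Fock space of the $D-1$
components of $\al^\mu_n$ orthogonal to $p$. If $\phi\in F^\perp$ then
$\chi=\phi$.

\subsection{Solutions of the original equations}

{\bf Result 2:} {\em The states $\chi$ that arise from solutions of
$\lan Ef\ran=0$ are exactly those with
\be\label{old}
\Delta\chi=0,\qquad p\cdot\al_n\chi=0,\qquad \al_n\cdot\al_m\chi=0
\qquad(n,m\ge1).
\ee
None of them is a nonzero scalar of the little group $O(D-1)$. The Q-rules
\eqref{Q} add the condition $L_1\chi=0$.}

\medskip
{\bf Proof:} Since $Eg(w)=\Delta g(w)$, we have $\Delta\chi=0$. For $\Delta=0$,
\eqref{Lab} is
\[
E=-\sum_np\cdot w_n\,\p_n
+\hf\sum_{n,m}(w_n\cdot w_m+2v_n\,p\cdot w_m)\,\p_n\p_m .
\]
Thus $E(v_ng)=-p\cdot w_n\,g$ and $E(v_nv_mg)=w_n\cdot w_m\,g$, which gives
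\eqref{old}. Conversely, if $\chi$ obeys \eqref{old}, then $\phi=\chi$ solves
\eqref{eom} term by term. The statement about Q-rules follows from
$\cD w_n=nw_{n+1}$.

By the first fundamental theorem of invariant theory \cite{GW}, a scalar in
$F^\perp$ of positive level is a sum of terms $\al_{-n}\cdot\al_{-m}\chi'$. It
is orthogonal to every solution of \eqref{old}. If it is itself a solution, it
has zero norm and vanishes. $\square$

\subsection{The problem at level 4}

The string has one Virasoro constraint for each value of $n+m$, whereas
\eqref{old} has one constraint for each pair $(n,m)$. The first difference
occurs at $4=1+3=2+2$. With transverse oscillators, the state
\be\label{scalar}
\Big[(\al_{-1}\cdot\al_{-1})^2-\tfrac23(D+1)\,\al_{-3}\cdot\al_{-1}
+\hf(D+1)\,\al_{-2}\cdot\al_{-2}\Big]|0\ran
\ee
is annihilated by $L_1$ and $L_2$. For $D=26$ it is the physical scalar of the
string at level 4. By Result 2 the LV equations do not have this state. Q-rules
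only impose more conditions, so no choice of them can restore it. The equation
itself has to change.

\section{Modified Equations and Action}

\subsection{Prescription}

Keep the fields, the transformation law \eqref{Qosc} and the form \eqref{eom} of
the equation. Replace the traces $\al_n\circ\al_m$ by the operators
\begin{align}
\tau_{11}&=2L_2,\qquad \tau_{12}=L_3,\nonumber\\
m(m+3)\,\tau_{1,m+2}&=-(L_1^2+2L_2)\tau_{1m}-2mL_1\tau_{1,m+1},\label{tau}\\
n\,\tau_{n+1,m}&=-m\,\tau_{n,m+1}-L_1\tau_{nm}.\nonumber
\end{align}
Replace the trace conditions on the gauge parameters by the single condition
\be\label{con}
(L_1^2+2L_2)\Lambda_1=0 .
\ee

{\bf Result 3:} {\em With this prescription:
\begin{enumerate}
\item[(a)] Equation \eqref{eom} is gauge invariant.
\item[(b)] It follows from a local action with at most two derivatives, which
contains only the fields kept by the Q-rules.
\item[(c)] Every solution with $\Delta\ne0$ is pure gauge. For $\Delta=0$ the
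map $\phi\mapsto\chi$ identifies solutions modulo gauge transformations with
\[
\cH_N=\{\chi\in F^\perp\text{ of level }N:\ L_n\chi=0\text{ for }n>0\}.
\]
As a representation of $O(D-2)$, $\cH_N$ is level $N$ of the light cone Fock
space of $D-2$ oscillators.
\item[(d)] The exchange amplitude between conserved sources has a non negative
residue.
\end{enumerate}}

We look at the first few levels before giving the proof.

\subsection{Examples: levels 2, 3 and 4}

At level 3 the Q-rules give $\lan a_3\ran=0$. So for $N\le3$ we have
$2L_2\phi=\al_1\circ\al_1\phi$ and $L_3\phi=\al_1\circ\al_2\phi$, and
\eqref{con} says $\lan\lambda_1k_1\circ k_1\ran=0$. Nothing has changed at these
levels.

At level 4 we also need $\tau_{13}\phi=-L_2^2\phi$ and
$\tau_{22}\phi=2(L_4+L_2^2)\phi$. For a polarization $\zeta$ write
$A_n=\zeta\circ a_n$ and $A_0=\zeta\circ k_0$. The equations for the symmetric
tensors are
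\begin{align}
\big\lan\Delta A_1^4-4A_0\,k_0\circ a_1\,A_1^3
+6A_0^2\big[a_1\circ a_1\,A_1^2+\underline{4A_1A_3}\big]\big\ran&=0,\\
\big\lan\Delta A_2^2-2A_0\,k_0\circ a_2\,A_2
+A_0^2\big[a_2\circ a_2+\underline{4a_1\circ a_3+\hf(a_1\circ a_1)^2}\big]\big\ran&=0,
\end{align}
where the new terms are underlined. The Q-rules give
$\lan\eps_3a_1\ran=\lan\eps_1a_3\ran$. Using this, the gauge variations of the
two equations are $12A_0^3\,\zeta\circ C$ and $2A_0^2\,k_0\circ C$, with
\[
C^M=\big\lan\eps_1(a_1\circ a_1\,a_1^M+4a_3^M)\big\ran .
\]
Condition \eqref{con} is precisely $C^M=0$.

\subsection{Ghost oscillators}

Introduce fermionic oscillators without zero modes, with
$\{b_m,\gamma_n\}=m\delta_{m+n,0}$. Let $\bF$ be the product of their Fock space
with $F$. Define
\begin{gather}
d=\sum_{n\ne0}\frac1n\gamma_{-n}\ell_n,\qquad
\bar d=\sum_{n\ne0}\frac1nb_{-n}\ell_n,\qquad
J_+=-\sum_{n>0}\frac1n\gamma_{-n}\gamma_n,\qquad
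J_-=\sum_{n>0}\frac1nb_{-n}b_n,\nonumber\\
\Lg_n=\sum_{m\in\mathbb Z}:\gamma_{n-m}b_m:,\qquad \bL_n=L_n+\Lg_n .
\end{gather}
Then $[J_+,b_n]=\gamma_n$ and $[J_-,\gamma_n]=b_n$. The operators $J_\pm$ and
the ghost number $G=[J_+,J_-]$ form an $sl(2)$, under which $(d,\bar d)$ is a
doublet. From $[\ell_m,\ell_n]=m\Delta\delta_{m+n,0}$ we get the first of the
relations
\be\label{alg}
d^2=\Delta J_+,\qquad \{d,\bar d\}=-\Delta G,\qquad \bar d^{\,2}=-\Delta J_- .
\ee
The other two follow by commuting with $J_-$.

The $\bL_n$ form a Virasoro algebra with $c=D-1$, and
$[\bL_m,X_n]=-nX_{m+n}$ for $X=\al,b,\gamma$. They commute with $J_\pm$. They
also commute with $d$, since
$[\bL_m,d]=\sum_{n\in\mathbb Z}(\gamma_{m-n}\ell_n-\gamma_{-n}\ell_{m+n})=0$,
and hence with $\bar d$.

We use the nondegenerate Hermitian form defined by $\al_n^\dagger=\al_{-n}$,
$b_n^\dagger=b_{-n}$ and $\gamma_n^\dagger=-\gamma_{-n}$. Then $d$ and $J_\pm$
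are Hermitian, $\bar d^\dagger=-\bar d$ and $\bL_n^\dagger=\bL_{-n}$.

Let $\bF_r$ be the space of states with $G=-r$ that are annihilated by $J_-$.
Thus $\bF_0$ consists of the singlets. Let $\cS_r\subset\bF_r$ be the primaries
of level $N$, meaning the states annihilated by all $\bL_n$ with $n>0$. From now
on $\lan0|$ acting on a state of $\bF$ is the ghost vacuum, so that the result
is a state of $F$. Appendix A proves two facts.

\medskip
{\bf Fact A:} {\em Each level of $\bF$ is the orthogonal direct sum of its
primaries and its descendants. The projection $P$ on the primaries commutes with
$d$, $\bar d$ and $J_\pm$.}

\medskip
{\bf Fact B:} {\em The map $\Phi\mapsto\phi=\lan0|\Phi$ is a bijection from
$\cS_0$ to the level $N$ states with $L_1\phi=0$. The map
$\Xi\mapsto\Lambda_1=-\lan0|\gamma_1\Xi$ is a bijection from $\cS_1$ to the
level $N-1$ states obeying \eqref{con}. The inverse maps do not involve $p$.}

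\medskip
So the ghosts bring no new fields. All components of $\Phi$ are algebraic
combinations of the components of $\phi$.

\subsection{Proof of Result 3}

Let $\Pi$ be the projection on $\ker J_-$ along the image of $J_+$, and put
\be
R=\Pi d:\ \bF_r\to\bF_{r-1},\qquad \cK=\Delta-\hf[d,\bar d].
\ee
Since $d$ commutes with $J_+$, we have $\Pi d=\Pi d\,\Pi$. With \eqref{alg} this
gives $R^2=0$. The operator $\cK$ is Hermitian and commutes with $J_\pm$ and the
$\bL_n$. It therefore preserves $\cS_0$. At ghost number zero it equals
$\Delta-d\bar d$.

\medskip
{\bf Step 1: The equation.} Let $\Phi\in\cS_0$. From the definitions of $d$ and
$\bar d$,
\[
\lan0|d\bar d\,\Phi=\sum_n\frac1n\ell_{-n}\ell_n\phi
+\sum_{n,m}\frac1{nm}\ell_{-n}\ell_{-m}\lan0|\gamma_nb_m\Phi .
\]
So $\lan0|\cK\Phi$ is the left side of \eqref{eom}, with
$\tau_{nm}\phi=-2\lan0|\gamma_nb_m\Phi$. This expression is symmetric in $n,m$,
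because $\lan0|b_nb_mJ_+\Phi=0$. To evaluate it we use
\begin{align*}
\lan0|\Lg_2&=\lan0|\gamma_1b_1,&
\lan0|\gamma_nb_m\Lg_1&=\lan0|(n\gamma_{n+1}b_m+m\gamma_nb_{m+1}),\\
\lan0|\Lg_3&=\lan0|(\gamma_1b_2+\gamma_2b_1),&
\lan0|\gamma_1b_m\Lg_2&=\lan0|(\gamma_3b_m+m\gamma_1b_{m+2}),
\end{align*}
together with $\Lg_n\Phi=-L_n\Phi$. The left column gives $\tau_{11}$ and
$\tau_{12}$. The right column gives the last line of \eqref{tau} and
\[
\tau_{3m}+m\tau_{1,m+2}=-L_2\tau_{1m}.
\]
Two applications of the last line of \eqref{tau} give
$2\tau_{3m}=m(m+1)\tau_{1,m+2}+2mL_1\tau_{1,m+1}+L_1^2\tau_{1m}$, and the middle
line follows. Since $\cK\Phi\in\cS_0$, Fact B shows that the modified equation
is equivalent to $\cK\Phi=0$.

\medskip
{\bf Step 2: Gauge invariance.} For $\Xi\in\cS_1$ put
$\Lambda_n=-\frac1n\lan0|\gamma_n\Xi$. The condition $\bL_1\Xi=0$ gives
$L_1\Lambda_n=-(n+1)\Lambda_{n+1}$, which is the Q-rule for the parameters. Also
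\be\label{Rxi}
\lan0|R\Xi=\lan0|d\,\Xi=\sum_n\ell_{-n}\Lambda_n .
\ee
By Fact B the gauge transformations are therefore $\delta\Phi=R\Xi$ with
$\Xi\in\cS_1$. From \eqref{alg} and $G\Xi=-\Xi$ we get
$d\bar d\,d\,\Xi=\Delta d\,\Xi-\Delta J_+\bar d\,\Xi$. Hence
\[
\cK R\Xi=\Pi\cK d\,\Xi=\Delta\,\Pi J_+\bar d\,\Xi=0 .
\]
This proves (a).

\medskip
{\bf Step 3: The action.} With $\Phi$ determined by $\phi$ as in Fact B, take
\be\label{S}
S=-\frac12\int\frac{d^Dp}{(2\pi)^D}\,
\big\lan\Phi(p)\big|\Delta-\hf[d,\bar d]\big|\Phi(p)\big\ran .
\ee
For real fields, $\Phi(-p)$ is the complex conjugate of $\Phi(p)$ with
$\al^\mu\to-\al^\mu$. This reflection takes $\cK(p)$ to $\cK(-p)$.

The Hermitian form is nondegenerate on the primaries, by Fact A. The singlets
are orthogonal to the images of $J_\pm$, which span all other multiplets. So the
form is nondegenerate on $\cS_0$, and varying \eqref{S} gives $\cK\Phi=0$. This
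proves (b).

\medskip
{\bf Step 4: The solutions.} If $\Delta\ne0$, a solution obeys
$\Phi=R(\bar d\,\Phi/\Delta)$ with $\bar d\,\Phi\in\cS_1$. It is pure gauge.

Now let $\Delta=0$, so that $d^2=0$. The vector $k'=(-p,q_0)/2q_0^2$ is null and
$k'\circ k_0=1$. Put $\ell'_n=k'\circ\al_n$ and
$\sigma=\sum_{n\ne0}b_{-n}\ell'_n$. Then
\[
[d,\ell'_n]=\gamma_n,\qquad\{d,b_n\}=\ell_n,\qquad
[\sigma,\ell_n]=-nb_n,\qquad\{\sigma,\gamma_n\}=-n\ell'_n .
\]
So $\{d,\sigma\}$ measures the level carried by $\ell,\ell',b,\gamma$, and its
kernel is $F^\perp$. Every $d$-closed state is thus a state of $F^\perp$ plus a
$d$-exact state.

A solution has $d\bar d\,\Phi=0$. The state $\bar d\,\Phi$ has $G=-1$, so
$\bar d\,\Phi=d\Omega$ for some $\Omega$. Applying $J_+$ gives
$d(\Phi-J_+\Omega)=0$. Hence $\Phi-J_+\Omega=\chi+d\,\Xi'$ with
$\chi\in F^\perp$. Applying $\Pi$,
\be\label{dec}
\Phi=\chi+R\Xi,\qquad \Xi=\Pi\Xi'\in\bF_1 .
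\ee
Equation \eqref{Rxi} holds for any $\Xi\in\bF_1$, so $R\Xi$ contributes nothing
to the gauge invariant moments. Therefore $\chi$ in \eqref{dec} is unique and is
the state \eqref{chi}. Applying this uniqueness to
$0=\bL_n\Phi=L_n\chi+R\,\bL_n\Xi$ gives $\chi\in\cH_N$. Then
\[
\Phi-\chi=P(\Phi-\chi)=R(P\Xi),\qquad P\Xi\in\cS_1,
\]
which is an allowed gauge transformation. Conversely, every $\chi\in\cH_N$ lies
in $\cS_0$ and is annihilated by $\bar d$. It is a solution, and it is pure
gauge only if it vanishes.

\medskip
{\bf Step 5: Counting.} By Appendix A, $F^\perp$ is the sum of one vacuum module
and of Verma modules built on the $\cH_n$, $n\ge1$. Its $O(D-2)$ character is
therefore
\be\label{count}
{\rm ch}\,F^\perp=\frac{1-x+\sum_nx^n\,{\rm ch}\,\cH_n}{\prod_n(1-x^n)} .
\ee
Splitting off one of the $D-1$ directions shows that ${\rm ch}\,F^\perp$ is also
the light cone character divided by $\prod_n(1-x^n)$. Comparing the coefficients
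of $x^N$ in the numerators proves (c).

\medskip
{\bf Step 6: Positivity.} A source $j\in\cS_0$ is conserved if
$\lan j|R\Xi\ran=0$ for all $\Xi\in\cS_1$. Now $j$ is orthogonal to the
descendants and to the image of $J_+$. So
$\lan j|d\,\Xi'\ran=\lan j|RP\Pi\Xi'\ran=0$ for every $\Xi'$ with $G=-1$. Hence
$dj=0$ and $\bar dj=J_-dj=0$. The equation $\cK\Phi=j$ is then solved by
$j/\Delta$, and the exchange amplitude is $\lan j|j\ran/\Delta$. At $\Delta=0$,
Step 4 gives $j=\chi+R\Xi$, so $\lan j|j\ran=\lan\chi|\chi\ran\ge0$. This proves
(d). $\square$

\section{Curved Space Time}

\subsection{The problem}

Replacing $p$ by $-i\nabla$ spoils gauge invariance. The remedy of
\cite{Curved,Rev} is to pass first to variables whose gauge transformations
contain no derivatives, and to covariantize in those variables. We follow this
idea. The variables \eqref{w} do not suffice, because \eqref{con} acquires
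derivatives when it is written in terms of them.

Let $\nu$ be the number of $\al^\theta$ oscillators. The $\bL_n$ with $n>0$ do
not raise $\nu$. Filter each $\cS_r$ by $\nu$, and choose a Lorentz invariant
splitting, so that $\cS_r$ becomes graded. Then
\be
R(p)=\kappa+R'(p).
\ee
Here $\kappa$ raises the degree by one and is independent of $p$, while $R'$
does not raise the degree. Appendix B proves:

\medskip
{\bf Fact C:} {\em The kernel of $\kappa$ in $\cS_1$ is $\kappa\cS_2$.}

\subsection{Prescription}

Choose graded, Lorentz invariant complements
\be
\cS_1=\ker\kappa\oplus\cC,\qquad \cS_0=\kappa\,\cC\oplus\mathcal Z .
\ee
They exist because tensor representations are completely reducible. On a
manifold with metric, let $\hat R$, $\hat\cK$ and $S_{\rm min}$ be obtained from
$R$, $\cK$ and \eqref{S} by $p\to-i\nabla$, with symmetrized derivatives.

\medskip
{\bf Result 4:} {\em On any background, every field has a unique decomposition
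$\Phi=z+\hat R\xi$, with $z$ taking values in $\mathcal Z$ and $\xi$ in $\cC$.
Both are covariant differential expressions in $\Phi$ of finite order. The
action
\be\label{Sc}
\hat S[\Phi]=S_{\rm min}[z(\Phi)]
\ee
is local, generally covariant, and invariant under $\delta\Phi=\hat R\,\Xi$ for
all $\Xi$ with values in $\cC$. In flat space it equals \eqref{S}, and these
transformations exhaust the gauge symmetry: $R(p)\,\cC=R(p)\cS_1$.}

\medskip
{\bf Proof:} The algebraic map $U_0(z,\xi)=z+\kappa\xi$ is invertible. Let
$U_1(z,\xi)=\hat R'\xi$. The operator $U_0^{-1}U_1$ annihilates $z$ and strictly
lowers the degree of the $\xi$ component. It is therefore nilpotent, and
$(U_0+U_1)^{-1}$ is a finite geometric series. This gives the decomposition.

By uniqueness, $\delta\Phi=\hat R\,\Xi$ means $\delta z=0$ and $\delta\xi=\Xi$.
So \eqref{Sc} is invariant. In flat space $S[z]=S[\Phi]$ by Result 3.

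The rank of a filtered map is at least the rank of its leading part. With
$R^2=0$ and Fact C this gives
\[
\dim R\cS_1\le\dim\cS_1-\dim R\cS_2\le\dim\cS_1-\dim\kappa\cS_2=\dim\cC .
\]
Since $R$ is injective on $\cC$, we conclude that $R\,\cC=R\cS_1$. $\square$

\medskip
Every term of $\hat S-S_{\rm min}$ contains $\hat\cK\hat R\xi$, and hence both
the curvature tensor and the Stueckelberg field $\xi$. In the gauge $\xi=0$ the
action has two derivatives. This is the structure found for the equations of
motion in \cite{Rev}, now obtained for an action and at all levels.

\subsection{Interacting equation}

The interaction terms of \cite{Rev} are bilinear in gauge invariant field
strengths. For a massive level, Result 1 turns each field strength into a linear
differential expression $V(p)\Phi$ with $VR=0$. Then $V(-i\nabla)z(\Phi)$ is
covariant and gauge invariant, and reduces to $V\Phi$ in flat space. These
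bilinears can therefore be added to the equation from \eqref{Sc} without
breaking either symmetry. This is a statement about symmetries only.

\section{Closed String Theory}

\subsection{Level $(2,\bar2)$}

In Section 7.2.2 of \cite{Rev} the physical states of the first massive level
are assigned to the tensor $\lan k_1k_1k_{\bar1}k_{\bar1}\ran$. Its equation is
\eqref{Lab} with $n,m\in\{1,\bar1\}$. The proof of Result 2 shows that all its
gauge invariant traces vanish on shell, including the mixed trace
$w_1\cdot w_{\bar1}$. The closed string has no such condition. For $D=26$ the
mixed trace contains $25^2=625$ of the $324^2$ states of this level, and they
are lost.

\subsection{All levels}

Take two copies of the oscillators $\al,b,\gamma$, with the same $k_0$. Let $d$,
$\bar d$ and $J_\pm$ be the sums over both copies. Let $\cS_r$ be the states of
$\bF_r$ of level $(N,N)$ that are primary for both Virasoro algebras.

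\medskip
{\bf Result 5:} {\em The action \eqref{S} on $\cS_0$ is invariant under
$\delta\Phi=R\Xi$, $\Xi\in\cS_1$. Its solutions modulo gauge transformations
vanish for $\Delta\ne0$, and form $\cH_N\otimes\cH_N$ for $\Delta=0$. Result
3(d) and Result 4 also hold.}

\medskip
{\bf Proof:} The relations \eqref{alg} are additive, and both Virasoro algebras
commute with $d,\bar d,J_\pm$. Let $P$ be the product of the two projections of
Fact A, and let $\sigma$ be the sum over both copies. The identity $\cK R=0$ and
Steps 3, 4 and 6 use only these properties. Result 4 needs in addition Fact C,
which Appendix B proves for this case too. $\square$

\medskip
Here extra fields do appear, because two non singlets can combine into a
singlet. At level $(2,\bar2)$ there is just one, a two index tensor coming from
the product of two doublets. It takes the place of the mixed trace
$k_1\circ k_{\bar1}$ in the equation of \cite{Rev}.

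\section{Connection with the Old Covariant Formalism}

\subsection{Mapping of states}

With $\al'=\hf$, the old covariant constraints on a state of the $D$ dimensional
oscillators are
\be\label{OC}
p^2+2(N-1)=0,\qquad (L_n+p\cdot\al_n)\chi=0\quad(n>0).
\ee
For $D=26$ the no ghost theorem \cite{NG} says that their solutions modulo null
states have the dimension of level $N$ of the light cone Fock space.

\medskip
{\bf Result 6:} {\em Let $D=26$ and $q_0^2=2(N-1)$. The map
\be
\lan0|g(\al)|\chi\ran=\lan g(w)\ran,\qquad
w^\mu(t)=q_0k^\mu(t)/q(t)-p^\mu,
\ee
is an isomorphism from the solutions of the modified equation modulo gauge
transformations onto the physical open string states modulo null states.}

\medskip
{\bf Proof:} By Result 3 the map is a bijection onto $\cH_N$. The states of
$\cH_N$ obey \eqref{OC} and have positive norm, so $\cH_N$ embeds in the
quotient by null states. The dimensions agree by Step 5. $\square$

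\medskip
The last two sentences recover the transverse representatives of \cite{MV,MS}.
By Result 5, the closed string states are obtained by taking the tensor square.

\subsection{States missed by the original equations}

Let $D=26$. We count the symmetric traceless tensors of rank $r$ in $F^\perp$,
up to level $r+4$. They have at least $r$ oscillators, so only the modes $n\le5$
occur. For five vectors in at least ten dimensions, the polynomials are the
tensor product of the harmonic ones with the free algebra on the scalar products
\cite{GW}.

Let $h_r(x)=x^r+\dots$ count these tensors among the harmonic states, which are
the solutions of \eqref{old}. The harmonic states are preserved by $L_{\pm1}$,
and $L_{-1}$ is injective at positive level. So $L_1$ maps their level $N$ onto
level $N-1$. The original equations with the Q-rules \eqref{Q} thus give
$(1-x)h_r$. By \eqref{count}, which also holds for $O(D-1)$ characters, the
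string has
\[
h_r\,\frac{\prod_n(1-x^n)}{\prod_{n\le m}(1-x^{n+m})}
=(1-x)h_r+x^{r+4}+O(x^{r+5})
\]
at levels $N\ge2$. Hence one particle of spin $N-4$ is missing at every level
$N\ge4$.

\section{Conclusions and Open Questions}

The overdetermined systems for the Q-rules have solutions because the derivation
$\cD$ commutes with gauge transformations. In the variables \eqref{a} the rules
are simply $L_1\phi=0$. The original LV equations impose too many trace
conditions on these fields. With the traces replaced by \eqref{tau}, one has at
every massive level a gauge invariant action with the spectrum of the string. It
retains the form of a massless theory reduced from one higher dimension, and it
can be written on any background.

Three questions remain. The first is to obtain \eqref{tau} from the world sheet.
The ERG derivation treats all the $\p^2\Sigma/\p x_n\p x_m$ of the generalized
Liouville mode as independent, and this is where the extra conditions enter.

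The second concerns interactions. We have not shown that the bilinear terms of
\cite{Rev} are compatible with the Noether identities of the new action, or that
they give string amplitudes. Result 6 supplies only the agreement of on shell
states that the argument of \cite{OC} assumes.

The third concerns propagation in curved space. Gauge invariance alone does not
guarantee that \eqref{Sc} has the flat space number of degrees of freedom on a
general background, and we have not determined when it does.

\appendix

\section{Virasoro Modules}

We use two published results.
\begin{enumerate}
\item For $c>1$ the Verma modules with highest weight $h>0$ are irreducible. So
is the vacuum module, the quotient of the $h=0$ Verma module by the submodule
generated by $L_{-1}|0\ran$ \cite{Vir}.
\item The Fock space of $b,\gamma$ decomposes under $sl(2)$ and the $\Lg_n$ as
$\bigoplus_{r\ge0}\mathbb C^{r+1}\otimes W_r$. Here $W_r$ is irreducible, with
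$c=-2$, $h=r(r+1)/2$ and character $x^h(1-x^{r+1})/\prod_n(1-x^n)$
\cite{Kausch,Vir}.
\end{enumerate}

\subsection{Proof of Fact A}

Consider any of our Fock spaces with $c>1$. Suppose that the levels below $n$
are spanned by mutually orthogonal modules, each generated by a primary of
nonzero norm. This holds for $n=1$. By the first result these modules are
irreducible, so the form is nondegenerate on their level $n$ part. That part is
the space of descendants at level $n$, and its orthogonal complement is the
space of primaries. The two are therefore complementary, and the primaries have
an orthogonal basis of vectors of nonzero norm. This completes the induction.

The Fock space is thus a sum of irreducible Verma modules and one vacuum module.
An operator that commutes with the Virasoro algebra preserves both primaries and
descendants, so it commutes with $P$. $\square$

\subsection{Proof of Fact B}

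We have $\bF_r=F\otimes W_r$. Let $\mathfrak n$ be the span of the $L_n$ with
$n>0$, and $\mathcal U$ its enveloping algebra. By irreducibility, the graded
duals of $W_0$ and $W_1$ are generated, as right $\mathcal U$ modules, by
$\omega_0=\lan0|$ and $\omega_1=\lan0|\gamma_1$. One checks directly that
\[
\omega_0\Lg_1=0,\qquad
\omega_1(\Lg_1)^2=2\lan0|\gamma_3=2\,\omega_1\Lg_2 .
\]
The characters show that there are no other relations. So the duals are
$\mathcal U/L_1\mathcal U$ and $\mathcal U/(L_1^2-2L_2)\mathcal U$.

A state $\Phi\in\bF_r$ is a linear map $\omega\mapsto\omega\Phi$ from the dual
of $W_r$ to $F$. It is primary if and only if
$\omega\Lg_n\Phi=-L_n\,\omega\Phi$ for all $\omega$ and $n>0$. Equivalently,
\be\label{ext}
\omega_r\Lg_{n_1}\cdots\Lg_{n_j}\Phi=(-1)^jL_{n_j}\cdots L_{n_1}\,\omega_r\Phi .
\ee
So $\Phi$ is determined by $\omega_r\Phi$. Conversely, take \eqref{ext} as a
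definition. Its right side respects the commutation relations, and vanishes when
$\sum n_i>N$. It defines a state exactly when it also respects the one relation
obeyed by $\omega_r$. For $r=0$ this is $L_1\phi=0$. For $r=1$ it is
\eqref{con}. $\square$

\section{Proof of Fact C}

For $n>0$ let $\bL'_n=\bL_n-\hf\sum_{0<m<n}\al^\theta_m\al^\theta_{n-m}$ be the
part of $\bL_n$ that preserves $\nu$. The part of $d$ that raises $\nu$ is
\[
d_\theta=q_0\sum_n\al^\theta_{-n}\frac{\p}{\p b_{-n}} .
\]
Taking leading terms in the commutators shows that the $\bL'_n$ represent
$\mathfrak n$ and commute with $d_\theta$. Also $[d_\theta,J_+]=0$. Put
$\kappa=\Pi d_\theta$, and let $\cS'_r$ be the level $N$ states of $\bF_r$
annihilated by the $\bL'_n$.

\medskip
{\bf Step 1: $\kappa$ is exact on $\bF_r$ for $r\ge1$.} The operator $d_\theta$
is a Koszul differential. It is exact at negative ghost number, where every
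state contains a $b$. Let $\Psi\in\bF_r$ with $\kappa\Psi=0$, so that
$d_\theta\Psi=J_+\Psi_1$. Then $J_+d_\theta\Psi_1=0$. Since $J_+$ is injective
at negative ghost number, $d_\theta\Psi_1=0$, and so $\Psi_1=d_\theta\Psi_2$.
Now $\Psi-J_+\Psi_2$ is closed, and equals $d_\theta\Psi_3$. Applying $\Pi$
gives $\Psi=\kappa\Pi\Psi_3$.

\medskip
{\bf Step 2: Vanishing of cohomology.} For a graded $\mathfrak n$ module $W$ let
$H^i(W)$ be the Lie algebra cohomology of weight $N$. Its cochains send
$L_{n_1}\wedge\dots\wedge L_{n_i}$ to level $N-\sum n_j$ of $W$, and form a
finite dimensional complex. For the two actions $\bL_n$ and $\bL'_n$, the group
$H^0(\bF_r)$ is $\cS_r$ and $\cS'_r$ respectively. We claim that $H^i(\bF_r)=0$
for $i>0$, for both actions.

Write $\bF_r$ as the product of the Fock space $F_\theta$ of $\al^\theta$ with
the remaining factor. The latter has $c=D-2>1$. By Appendix A it is a sum of
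irreducible Verma modules and at most one vacuum module. These are self dual.
They are therefore coinduced, as $\mathfrak n$ modules, from the subalgebras
$\mathfrak h=0$ and $\mathfrak h=\mathbb CL_1$ respectively. Their products with
$F_\theta$ are coinduced from the $\mathfrak h$ module $F_\theta$.

Shapiro's lemma \cite{Fuks} says that the cohomology of such a coinduced module
is that of $\mathfrak h$ with coefficients in $F_\theta$. The only possible
higher group is thus the cokernel of $L_1$ from level $N$ to level $N-1$ of
$F_\theta$. It vanishes for $N\ge2$, because $L_{-1}$ is injective at positive
level.

\medskip
{\bf Step 3: Conclusion.} The two actions have the same cochain spaces, and so
the same Euler characteristic. By Step 2, $\dim\cS_r=\dim\cS'_r$. The term of
highest $\nu$ of a state in $\cS_r$ lies in $\cS'_r$. Hence $\cS'_r$ is the
graded version of $\cS_r$, and the present $\kappa$ is that of Section 6.

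Now use the action $\bL'_n$, and let $Z_r=\kappa\bF_{r+1}$. Step 1 gives exact
sequences
\[
0\to Z_r\to\bF_r\to Z_{r-1}\to0\qquad(r\ge1).
\]
By Step 2, $H^i(Z_{r-1})\cong H^{i+1}(Z_r)$ for $i>0$. For large $r$ the space
$\bF_r$ has no states of level $\le N$, so all these groups vanish. In
particular $H^1(Z_2)=0$, and $\cS'_2=H^0(\bF_2)$ maps onto $H^0(Z_1)$. By Step 1
the latter is the kernel of $\kappa$ in $\cS'_1$. This is Fact C.

For the closed string, replace $\mathfrak n$ by $\mathfrak n\oplus\mathfrak n$
and use weight $(N,N)$. Each $\bF_r$ is a sum of products of a left and a right
module of the kind treated in Step 2. The K\"unneth formula gives the same
vanishing, and Steps 1 and 3 are unchanged. $\square$

\end{document}
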